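\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fd}{\xrightarrow{\mathrm{fd}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A finite-dimensional characterisation of $M_1$ convergence for integral functionals of Markov processes: reading tightness from the jumps of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

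\begin{document}
\maketitle

\begin{abstract}
Discontinuous scaling limits of integral functionals of Markov processes are often established only for the finite-dimensional distributions, since convergence in Skorokhod's $M_1$ topology calls for a separate pathwise estimate. We consider stationary Markov processes which are reversible or, more generally, satisfy a uniform sector condition. We prove that finite-dimensional convergence to any process without negative jumps implies $M_1$ convergence. No moment, tail, mixing or ergodicity assumption is made, and the state space, the dynamics and the integrand may vary along the sequence. For limits with jumps of both signs, $M_1$ convergence is equivalent to $M_2$ convergence, and also to a condition on finite-dimensional distributions alone, a Jordan-type decomposition of the functional. For a reversible process, a totally skewed stable limit theorem for the endpoint already implies the functional limit theorem. The proof uses analytic continuation and time reversal to show that every rapid increment of the approximating paths is a possible jump of the limit.

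\medskip
\noindent\textbf{Keywords:} Skorokhod $M_1$ topology; tightness; additive functionals; reversibility; sector condition; stable limit theorems

\smallskip
\noindent\textbf{MSC2020:} Primary 60F17; Secondary 60J55, 60J46, 60G52
\end{abstract}

\section{Introduction}

Integral functionals $\int_0^tf(\Phi_s)\dd s$ of a Markov process $\Phi$ often have scaling limits with jumps. Stable processes arise in this way from linear Boltzmann equations \cite{JKO}, kinetic Fokker--Planck equations \cite{FT} and general one-dimensional diffusions \cite{Be1}. The approximating paths are continuous, so $J_1$ convergence is impossible and the natural topology is $M_1$; see \cite{Whitt}. The three papers just cited obtain finite-dimensional convergence of these functionals. The main obstacle to going further is the condition
\begin{equation}\label{eq:mod}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \Pro\bigl(w_T(X^n,\delta)>\eps\bigr)=0,\qquad \eps,T>0,
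\end{equation}
on the rescaled functionals $X^n$, where $[x,y]$ denotes a line segment and
\[
w_T(x,\delta):=\sup\bigl\{\dist(x_t,[x_s,x_u]):0\le s\le t\le u\le T,\ u-s\le\delta\bigr\}.
\]

Avram and Taqqu \cite{AT} gave a Kolmogorov-type sufficient condition for \eqref{eq:mod}. Szymanski and Wunderlich \cite{SW} recently found an $M_1$ analogue of Aldous' criterion \cite{Al1}: given compact containment and endpoint conditions, \eqref{eq:mod} is equivalent to the absence of rapid reversals at stopping times. Their criterion covers arbitrary c\`adl\`ag processes, and their principal application \cite[Thm.~4.1]{SW} is aimed at upgrading finite-dimensional limit theorems for Markov additive functionals. To use it, one must bound the supremum of $X^n$, control its oscillations near the endpoints, locate the Markov process after a large excursion, and prove a short-time maximal estimate from there. For the kinetic model of \cite{FT}, $M_1$ convergence was proved directly in \cite{Be2}.

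For a few classes of processes no pathwise estimate is needed. Finite-dimensional convergence implies functional convergence for sums of i.i.d.\ arrays \cite{Sk}, for monotone processes \cite[Cor.~12.5.1]{Whitt}, for uniformly integrable martingales with a continuous limit \cite{Al2}, and for sums of stationary associated sequences with a stable limit \cite{LR}. For reversible Markov chains, the closest results are those of Longla, Peligrad and Peligrad \cite{LPP} and of Peligrad and Utev \cite{PU}, which continue the work of Kipnis and Varadhan \cite{KV}. They derive the invariance principle from the central limit theorem, and rely on finite variances and on a Brownian limit. We know of no comparable result for signed functionals of general reversible processes with a discontinuous limit.

\medskip
\noindent\textbf{Contribution of this paper.}
We solve the upgrading problem for integral functionals of stationary Markov processes under the sector condition, a standard setting of Kipnis--Varadhan theory \cite{KLO}. Compact containment and the endpoint conditions always follow from tightness of the one-dimensional marginals (Theorem~\ref{thm:compact}). If the limit has jumps of one sign, then \eqref{eq:mod} follows as well (Theorem~\ref{thm:main}). The integrands may change sign and need not be integrable, and the limit may have infinite variation and dependent increments. For jumps of both signs we give necessary and sufficient conditions, one of which involves only finite-dimensional distributions (Theorem~\ref{thm:char}). Behind these statements is a principle valid in every dimension: the rapid increments of $X^n$ are asymptotically confined to the set of possible jumps of the limit (Theorem~\ref{thm:multi}).

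Section~\ref{sec:appl} applies the results to the limit theorems of \cite{JKO,Be1}. It also shows that Theorem~\ref{thm:main} fails without the sign condition, without the sector condition, and in discrete time.

\section{Main results}\label{sec:main}

For $n\ge1$, let $\Phi^n$ be a stationary, time-homogeneous c\`adl\`ag Markov process with a Borel transition function on a Polish space $E^n$. Let $\pi^n$ be the law of $\Phi^n_0$ and $L^n$ the generator on the complex space $L^2(\pi^n)$. Our standing assumption is that, for some $K<\infty$ independent of $n$,
\begin{equation}\label{eq:sector}
|\Im\langle L^nv,v\rangle|\le K\,\Re\langle(1-L^n)v,v\rangle,\qquad v\in D(L^n).
\end{equation}
This is the weak sector condition, written in terms of the numerical range. Reversible processes satisfy it with $K=0$. An \emph{integral functional} of $\Phi^n$ is a process
\begin{equation}\label{eq:X}
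X^n_t=\int_0^tf_n(\Phi^n_s)\dd s,\qquad t\ge0,
\end{equation}
where $f_n:E^n\to\R^d$ is Borel and the integrals converge absolutely almost surely. Time scaling, centring and normalisation are absorbed into $\Phi^n$ and $f_n$. Throughout, $X^n$ is of this form.

We write $\Rightarrow$ for convergence in law and $\fd$ for convergence of all finite-dimensional distributions. Convergence in $M_1$ or $M_2$ means convergence on every interval $[0,T]$; for $d\ge2$ we use the strong $M_1$ topology. We rely on the following facts from \cite[Thms.~11.6.6 and 12.12.3]{Whitt}.

\begin{theorem}[Classical criterion]\label{thm:classical}
Let $X^n\fd X$, where $X$ is c\`adl\`ag and has no fixed discontinuities. Then $X^n\Rightarrow X$ in $M_1$ if and only if \eqref{eq:mod} holds and, for every $T>0$,
\begin{enumerate}[(i)]
\item the variables $\sup_{t\le T}|X^n_t|$ are tight;
\item $\sup_{t\le\delta}(|X^n_t-X^n_0|\vee|X^n_T-X^n_{T-t}|)\to0$ in probability as $n\to\infty$ and then $\delta\downarrow0$.
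\end{enumerate}
\end{theorem}

Our first result disposes of (i) and (ii). Let $\|x\|_{p,T}$ be the $p$-variation seminorm on $[0,T]$, that is, the supremum over partitions of the $\ell^p$-norm of the increments. Let $\zeta$ be an independent standard exponential variable and put
\[
\eta_n(R):=\sum_{j=1}^d\E\bigl[1-\cos(X^{n,j}_\zeta/R)\bigr].
\]

\begin{theorem}[A maximal inequality without moments]\label{thm:compact}
For $p>2$ there is $C=C(K,d,p)$ such that, for all $n$ and all $R,T,y>0$,
\begin{equation}\label{eq:max}
\Pro\bigl(\|X^n\|_{p,T}>y\bigr)\le C\Bigl(1+T^2+(T+T^2)\frac{R^2}{y^2}\Bigr)\eta_n(R).
\end{equation}
If $(X^n_t)_{n\ge1}$ is tight for each $t$, then $(\|X^n\|_{p,T})_{n\ge1}$ is tight and
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\ \sup_{n\ge1,\,s\ge0}\Pro\Bigl(\sup_{t\le\delta}|X^n_{s+t}-X^n_s|>\eps\Bigr)=0,\qquad\eps>0.
\end{equation}
Moreover, every subsequence then has a further subsequence along which $X^n\fd X$, where $X$ is c\`adl\`ag, has no fixed discontinuities, and satisfies $\sum_{t\le T}|\Delta X_t|^2<\infty$ almost surely for all $T$.
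\end{theorem}

In particular, every finite-dimensional limit has a c\`adl\`ag version, which we always use. We now state the main result.

\begin{theorem}[Automatic $M_1$ convergence]\label{thm:main}
Let $d=1$ and $X^n\fd X$. If $X$ has no negative jumps, or no positive jumps, then $X^n\Rightarrow X$ in $M_1$.
\end{theorem}

If $X$ has jumps of both signs, its law does not in general decide whether $M_1$ convergence holds (Section~\ref{sec:sharp}). The general case is characterised as follows.

\begin{theorem}[Characterisation of $M_1$ convergence]\label{thm:char}
Let $d=1$ and $X^n\fd X$. The following are equivalent:
\begin{enumerate}[(a)]
\item $X^n\Rightarrow X$ in $M_1$;
\item $X^n\Rightarrow X$ in $M_2$;
\item for each fixed $t>0$, $\sup_{s\le t}X^n_s\Rightarrow\sup_{s\le t}X_s$ and $\inf_{s\le t}X^n_s\Rightarrow\inf_{s\le t}X_s$;
\item every subsequence has a further subsequence along which $X^n=U^n-V^n$ for integral functionals $U^n,V^n$ of $\Phi^n$ with $(U^n,V^n)\fd(U,V)$, where $U$ and $V$ have no negative jumps and no common jump times.
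\end{enumerate}
\end{theorem}

Condition (d) is a Jordan decomposition at the level of jumps. None of the processes in it is required to be monotone. In the reversible case, even the finite-dimensional convergence in Theorem~\ref{thm:main} can be deduced from less.

\begin{cor}[From endpoint limits to functional limits]\label{cor:marg}
Let $d=1$, let each $\Phi^n$ be reversible, and let $X$ be a L\'evy process without negative jumps. If $X^n_t\Rightarrow X_t$ for each $t$, then $X^n\Rightarrow X$ in $M_1$.

In particular, let $\Phi$ be stationary and reversible, let $X$ be strictly $\alpha$-stable without negative jumps, and let $a$ be regularly varying with index $1/\alpha$. If $a(t)^{-1}\int_0^tf(\Phi_s)\dd s\Rightarrow X_1$ as $t\to\infty$, then
\[
\Bigl(a(n)^{-1}\int_0^{nt}f(\Phi_s)\dd s\Bigr)_{t\ge0}\Rightarrow X\qquad\text{in }M_1.
\]
\end{cor}

For general $d$, the sign condition becomes a geometric condition on the set of jumps.

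\begin{theorem}[Rapid increments are possible jumps]\label{thm:multi}
Let $X^n\fd X$, and let $S\subseteq\R^d$ be a closed set which contains $0$ and, almost surely, all jumps of $X$. Then, for all $\eps,T>0$,
\begin{equation}\label{eq:rapid}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \Pro\Bigl(\sup_{0\le s\le u\le T,\ u-s\le\delta}\dist(X^n_u-X^n_s,S)>\eps\Bigr)=0.
\end{equation}
If, in addition,
\begin{equation}\label{eq:rigid}
x,\ y,\ x+y\in S\quad\text{implies}\quad x\in[0,x+y],
\end{equation}
then $X^n\Rightarrow X$ in the strong $M_1$ topology.
\end{theorem}

Condition \eqref{eq:rigid} holds for a half-line starting at $0$, for the union of the positive coordinate half-axes, and for the cone $\{(x,|x|):x\in\R^{d-1}\}$.

\section{Proofs}

\subsection{Outline of the proofs of the theorems}\label{sec:outline}

This subsection derives the theorems from five lemmas, whose proofs occupy Section~\ref{sec:lemmas}. The implication from (a) to (d) in Theorem~\ref{thm:char} is treated in Section~\ref{sec:jordan}. Constants $C$ depend only on $K$, $d$ and, where it appears, $p$.

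The difficulty is that finite-dimensional distributions record only the net result of a burst of rapid motion, so a fall could be hidden between two rises. We show that each part of a burst also occurs on its own. Divide time into short cells by an independent Poisson process. The Fourier transform of the increment from a stopping time to the end of its cell is given by a resolvent. By \eqref{eq:sector}, it is holomorphic in the frequency on a fixed sector. Unique continuation then prevents the law of this increment from avoiding a neighbourhood of $0$. Thus, after a fall, the rest of the cell contributes almost nothing with a probability that is bounded below. Time reversal preserves \eqref{eq:sector}, so the same applies to the part of the cell before the fall. The fall is then the increment over a whole cell, which the finite-dimensional distributions detect. To make the bounds uniform without moments, we first cut $f_n$ off on a set that is rarely visited.

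We start by removing all questions about domains and regularity.

\begin{lem}[Reduction to jump processes]\label{lem:red}
Let $\Phi$ be one of the processes $\Phi^n$ and let $q\ge1$. There is a stationary Markov jump process $Y$ with the same marginal law and with generator $q(Q-1)$, for a Markov kernel $Q$, which satisfies \eqref{eq:sector} with the same $K$. It can be coupled with $\Phi$ so that, for all bounded Borel $h$ and $T\ge1$,
\[
\E\sup_{t\le T}\Bigl|\int_0^th(Y_s)\dd s-\int_0^th(\Phi_s)\dd s\Bigr|\le C\|h\|_\infty\sqrt{T/q}.
\]
\end{lem}

Choose truncation levels $c_n$, let $Y^n$ be given by the lemma with $q=n(c_n+n)^2$, and put
\[
A^n_t:=\int_0^t(f_n\ind_{\{|f_n|\le c_n\}})(Y^n_s)\dd s.
\]
If $c_n$ grows fast enough, then $A^n-X^n\to0$ locally uniformly in probability. In the same sense,
\begin{equation}\label{eq:transfer}
\int_0^\cdot h_n(Y^n_s)\dd s-\int_0^\cdot h_n(\Phi^n_s)\dd s\to0\qquad\text{whenever }\|h_n\|_\infty\le c_n+n.
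\end{equation}
We may therefore replace $X^n$ by $A^n$ in all asymptotic statements.

In the next three lemmas we drop $n$. Thus $Y$ is a stationary jump process, now indexed by $\R$, with marginal $\pi$ and bounded generator $L=q(Q-1)$ satisfying \eqref{eq:sector}. Further, $f$ is bounded, $A_t=\int_0^tf(Y_s)\dd s$, and $\eta(R)$ is defined from $A$. Almost surely, $Y$ never visits a given $\pi$-null set. Its c\`adl\`ag time reversal is a process of the same kind, with generator $L^*$ and the same $K$ and $\eta(R)$.

Write $\|\cdot\|$ for the norm of $L^2(\pi)$ and set
\begin{gather*}
\Gamma v(x):=q\int|v(y)-v(x)|^2Q(x,\mathrm dy)=\bigl(L|v|^2-2\Re(\bar vLv)\bigr)(x),\\
\|v\|_+^2:=\Re\langle(1-L)v,v\rangle=\|v\|^2+\tfrac12\pi(\Gamma v),\qquad\|h\|_-:=\sup_{\|v\|_+\le1}|\langle h,v\rangle|.
\end{gather*}
The norm of a Hermitian form equals the supremum of its modulus on the diagonal of the unit ball. Applying this to $(L-L^*)/2i$, we obtain from \eqref{eq:sector}
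\begin{equation}\label{eq:cont}
\|(1-L)v\|_-\le(1+K)\|v\|_+,\qquad\|Lv\|_-\le(2+K)\|v\|_+.
\end{equation}
The following estimates are known. They go back to \cite{KV,LZ,Wu}, and the $p$-variation form appears in \cite{GP}.

\begin{lem}[Kipnis--Varadhan inequalities]\label{lem:KV}
For $h,v\in L^2(\pi)$, $T>0$ and $p>2$,
\[
\E\Bigl\|\int_0^\cdot h(Y_s)\dd s\Bigr\|_{p,T}^2\le C(T+T^2)\|h\|_-^2,\qquad
\E\sup_{0\le t\le T}|v(Y_t)|^2\le C(1+T^2)\|v\|_+^2.
\]
The first bound also holds for the $\ell^2$-norm of the increments over any fixed partition of $[0,T]$.
\end{lem}

Our assumptions give no control of $\|f\|_-$. The next lemma recovers it after a cutoff.

\begin{lem}[Cutoff]\label{lem:cut}
For every $R>0$ there is a Borel function $\chi$ with values in $[0,1]$ such that, for $j\le d$ and $T>0$,
\begin{gather*}
\|1-\chi\|_+^2\le C\eta(R),\qquad\|f^j\chi\|_-^2\le CR^2\eta(R),\\
\Pro\bigl(\chi(Y_t)\ne1\text{ for some }t\in[0,T]\bigr)\le C(1+T^2)\eta(R).
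\end{gather*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
If $\chi(Y_t)=1$ on $[0,T]$, then $A=\int_0^\cdot(f\chi)(Y_s)\dd s$ there. Lemmas \ref{lem:KV} and \ref{lem:cut} and Chebyshev's inequality give \eqref{eq:max} for $A$. Now fix $n$, and let the truncation level $c$ and the ratio $q/c^2$ tend to infinity. Then $A\to X^n$ locally uniformly in probability, so $\eta(R)\to\eta_n(R)$. Lower semicontinuity of the $p$-variation yields \eqref{eq:max}. The same argument proves \eqref{eq:max} for the $\ell^2$-norm of the increments over a fixed partition.

If the marginals are tight, dominated convergence in the value of $\zeta$ gives
\begin{equation}\label{eq:eta}
\lim_{R\to\infty}\sup_n\eta_n(R)=0.
\end{equation}
In \eqref{eq:max}, let either $y\to\infty$ or $T\downarrow0$, and then let $R\to\infty$. This proves tightness of the $p$-variation and, by stationarity of increments, \eqref{eq:equi}.

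Along a subsequence, $(X^n_t)_{t\in\mathbb Q_+}$ converges in law. The limit has finite $p$-variation on bounded sets of rationals, so its right limits define a c\`adl\`ag process $X$. By \eqref{eq:equi}, $X^n\fd X$ and $X$ is continuous in probability. The sums of squared increments of $X$ over deterministic partitions of $[0,T]$ form a tight family. Letting the mesh tend to zero and using Fatou's lemma, we get $\sum_{t\le T}|\Delta X_t|^2<\infty$.
\end{proof}

Let $\Pi\subset\R$ be a Poisson process of rate $\lambda\ge1$, independent of $Y$. A \emph{cell} is an interval $[l,r]$ between consecutive points of $\Pi$, and $t^+$ is the first point of $\Pi$ strictly after $t$. Let $(\F_t)$ be the usual filtration generated by $(Y,\Pi)$ on $(-\infty,t]$. The next lemma is the central step. It is a uniform relative of the stickiness property of Guasoni \cite{Gu}.

\begin{lem}[Stickiness]\label{lem:sticky}
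For $\eps,R,T>0$ there is a nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $K,d,T$ and $\eps/R$, such that for every $\lambda\ge1$ and every stopping time $\tau\ge0$,
\[
\Pro(\tau\le T)\le C(1+T)\sqrt{\eta(R)}+\omega\Bigl(\Pro\bigl(\tau\le T,\ |A_{\tau^+}-A_\tau|\le\eps\bigr)\Bigr).
\]
\end{lem}

Applying it once in each direction of time gives the last lemma. Let $\Psi:(\R^d)^3\to[0,\infty)$ be $1$-Lipschitz in each variable and invariant under common translations, with $\Psi(0,0,0)=0$. For a path $x$ put
\[
\psi_x(s,u):=\sup_{s\le t\le u}\Psi(x_s,x_t,x_u),\qquad w^\Psi_T(x,\delta):=\sup_{0\le s\le u\le T,\ u-s\le\delta}\psi_x(s,u).
\]

\begin{lem}[From fixed intervals to all intervals]\label{lem:iso}
Suppose that $A^n\fd X$, that $w_T^\Psi(X,\delta)\to0$ almost surely as $\delta\downarrow0$ for each $T$, and that
\begin{equation}\label{eq:fixed}
\max_{1\le i\le k}\psi_{A^n}(t_{i-1},t_i)\Rightarrow\max_{1\le i\le k}\psi_X(t_{i-1},t_i)\qquad\text{for all }0\le t_0<\dots<t_k.
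\end{equation}
Then $\lim_{\delta\downarrow0}\limsup_n\Pro(w^\Psi_T(A^n,\delta)>\eps)=0$ for all $\eps,T>0$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:multi} and \ref{thm:main}]
Take $\Psi(x,y,z)=\dist(z-x,S)$. Then \eqref{eq:fixed} follows from finite-dimensional convergence. Every limit of increments of a c\`adl\`ag path over shrinking subintervals of $[0,T]$ is either $0$ or a jump of that path. Hence $w_T^\Psi(X,\delta)\to0$, and Lemma~\ref{lem:iso} gives \eqref{eq:rapid}.

Assume \eqref{eq:rigid}. By compactness, for $M,\eps>0$ there is $\eps'>0$ such that $\dist(x,[0,x+y])\le\eps$ whenever $|x|,|y|\le M$ and each of $x,y,x+y$ lies within $\eps'$ of $S$. Apply this to $x=X^n_t-X^n_s$ and $y=X^n_u-X^n_t$. Since the suprema are tight, \eqref{eq:rapid} implies \eqref{eq:mod}. Theorems \ref{thm:classical} and \ref{thm:compact} now give $M_1$ convergence. Theorem~\ref{thm:main} is the case where $S$ is a half-line.
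\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}, except that (a) implies (d)]
The $M_2$ topology is weaker than $M_1$, and the supremum and infimum over $[0,t]$ are $M_2$-continuous. So (a) implies (b), and (b) implies (c).

Assume (c), let $I=[s,u]\subset[0,\infty)$, and let $F\subset I$ be a finite set containing $s$ and $u$. By (c) and stationarity of increments,
\[
\E\Bigl[\arctan\sup_{t\in I}(X^n_t-X^n_s)-\arctan\max_{t\in F}(X^n_t-X^n_s)\Bigr]
\]
converges to the same expression for $X$, which tends to $0$ as $F$ increases to a dense set. The integrand is nonnegative and the suprema are tight. Hence $\sup_IX^n-\max_FX^n\to0$ in probability as $n\to\infty$ and then $F$ increases. The same holds for infima. It follows that the endpoint values, suprema and infima over any finite family of intervals converge jointly in law. This gives \eqref{eq:fixed} for $\Psi(x,y,z)=\dist(y,[x,z])$. For this choice $w^\Psi_T=w_T$, which tends to $0$ with $\delta$ on every c\`adl\`ag path. Lemma~\ref{lem:iso} yields \eqref{eq:mod}, and (a) follows as before.

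Assume (d). The jumps of $(U,V)$ lie on the two positive half-axes, so $(U^n,V^n)$ converges in strong $M_1$ by Theorem~\ref{thm:multi}. Since $w_T(U^n-V^n,\delta)\le\sqrt2\,w_T((U^n,V^n),\delta)$, (a) holds along the subsequences in (d), and therefore along the whole sequence.
\end{proof}

\subsection{Proof of the invoked lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:red}]
Let $L$ be the generator of $\Phi$. Let $N,N'$ be independent Poisson counting processes of rate $q$, independent of $\Phi$, and let $J_1<J_2<\cdots$ be the jump times of $N$, with $J_0=0$. Put $Y_t:=\Phi_{J_{N'_t}}$. Its generator is the Yosida approximation $q(Q-1)$, where $Q=q(q-L)^{-1}$. For $v\in L^2(\pi)$ and $u=Qv$ we have $v=u-Lu/q$, and hence
\[
\langle q(Q-1)v,v\rangle=\langle Lu,u\rangle-\|Lu\|^2/q,\qquad\|u\|\le\|v\|.
\]
Thus \eqref{eq:sector} is inherited. Conditionally on $\Phi$, each of
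\[
\frac1q\sum_{k=1}^{N_t}h(\Phi_{J_k})-\int_0^th(\Phi_s)\dd s\qquad\text{and}\qquad\frac1q\sum_{k=0}^{N'_t-1}h(\Phi_{J_k})-\int_0^th(Y_s)\dd s
\]
is an integral against a compensated Poisson process, with variance at most $t\|h\|_\infty^2/q$. The two normalised sums differ by at most $(|N_t-N'_t|+2)\|h\|_\infty/q$. Doob's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:KV}]
Let $u$ solve $(1-\frac12(L+L^*))u=h$, so that $\|u\|_+=\|h\|_-$. The martingale $M^u_t=u(Y_t)-u(Y_0)-\int_0^tLu(Y_s)\dd s$ satisfies $\E|M^u_T|^2=T\pi(\Gamma u)\le2T\|u\|_+^2$. The same holds for the martingale $\widehat M^u$ built from $L^*$ and the process reversed at time $T$. Except at the jump times of $Y$,
\[
\int_0^th(Y_s)\dd s=\int_0^tu(Y_s)\dd s+\tfrac12\bigl(M^u_t+\widehat M^u_T-\widehat M^u_{T-t}\bigr).
\]
The total variation of the first term on the right has second moment at most $T^2\|u\|^2$. L\'epingle's inequality \cite{Le} states that $\E\|M\|_{p,T}^2\le C\E|M_T|^2$ for c\`adl\`ag martingales and $p>2$, and gives the first bound. For a fixed partition, use orthogonality of martingale increments instead. The second bound follows from $v(Y_t)=v(Y_0)+M^v_t+\int_0^tLv(Y_s)\dd s$, Doob's inequality, the first bound and \eqref{eq:cont}.
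\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
By scaling we may take $R=1$; write $\eta=\eta(1)$. Put $g_j(x):=\E_xe^{iA^j_\zeta}$. The Feynman--Kac formula gives $(1-L-if^j)g_j=1$, that is,
\begin{equation}\label{eq:FK}
(1-L)(g_j-1)=if^jg_j.
\end{equation}
Since $\langle if^jg_j,g_j\rangle$ is purely imaginary and $L^*1=0$,
\[
\|g_j-1\|_+^2=-\Re\langle(1-L)(g_j-1),1\rangle=1-\Re\pi(g_j).
\]
Therefore $\sum_j\|g_j-1\|_+^2=\eta$, and $\|f^jg_j\|_-\le C\sqrt\eta$ by \eqref{eq:FK} and \eqref{eq:cont}. Define
\[
\chi:=\bigl(2-4\max_j|g_j-1|\bigr)^+\wedge1.
\]
Then $1-\chi$ is a Lipschitz function of $(g_j-1)_j$ vanishing at the origin, so $\|1-\chi\|_+^2\le C\eta$. Moreover, $\chi\ne1$ forces $\max_j|g_j-1|>1/4$, so the probability bound follows from Lemma~\ref{lem:KV}.

To pass from $f^jg_j$ to $f^j\chi$, we need a multiplier estimate of the type in \cite{SV}. By \eqref{eq:FK}, $\Re(\bar g_jLg_j)=|g_j|^2-\Re g_j$, whence
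\[
\Gamma g_j=(1-L)(1-|g_j|^2)-|1-g_j|^2.
\]
Thus $\gamma:=\sum_j\Gamma g_j$ satisfies $(1-L)^{-1}\gamma\le d$ everywhere. For $v\in L^2(\pi)$ let $\tau_y:=\inf\{t\ge0:|v(Y_t)|^2>y\}$. By stationarity, the strong Markov property and Lemma~\ref{lem:KV},
\[
\pi(|v|^2\gamma)\le\int_0^\infty\E\int_{\tau_y}^\infty e^{-t}\gamma(Y_t)\dd t\dd y\le d\int_0^\infty\E e^{-\tau_y}\dd y=d\,\E\sup_{0\le t\le\zeta}|v(Y_t)|^2\le C\|v\|_+^2.
\]
Let $m_j:=\chi/g_j$, with $m_j=0$ where $\chi=0$. Since $|g_j|\ge1/2$ where $\chi>0$, this is a bounded Lipschitz function of $(g_1,\dots,g_d)$. Hence $\Gamma(\bar m_jv)\le C(\Gamma v+|v|^2\gamma)$, and so $\|\bar m_jv\|_+\le C\|v\|_+$. Finally,
\[
|\langle f^j\chi,v\rangle|=|\langle f^jg_j,\bar m_jv\rangle|\le C\sqrt\eta\,\|v\|_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sticky}]
Again take $R=1$, and let $\chi$ be given by Lemma~\ref{lem:cut}. Choose $\beta\in(0,\pi/2)$ with $\cos\beta-K\sin\beta\ge1/2$, and put $\Sigma:=\{z\ne0:|\arg z|<\beta\}$. For $\theta\in\R^d$ and $z\in\Sigma$ let
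\[
H_{z,\theta}:=\lambda-L-iz\,\theta\cdot f.
\]
We use a rotation argument familiar from the theory of bisectorial operators \cite{AKM}. If $\varphi=\arg z$, the term containing $f$ becomes purely imaginary after multiplication by $e^{-i\varphi}$. Thus \eqref{eq:sector} gives
\[
\Re\bigl(e^{-i\varphi}\langle H_{z,\theta}v,v\rangle\bigr)\ge(\cos\varphi-K|\sin\varphi|)\|v\|_+^2\ge\tfrac12\|v\|_+^2.
\]
The bounded operator $H_{z,\theta}$ is therefore invertible, its inverse is holomorphic in $z$, and $\|H_{z,\theta}^{-1}h\|_+\le2\|h\|_-$. Put $u_{z,\theta}:=\lambda H_{z,\theta}^{-1}\chi$. Then
\[
u_{z,\theta}-\chi=H_{z,\theta}^{-1}\bigl(L(\chi-1)+iz\,(\theta\cdot f)\chi\bigr).
\]
By \eqref{eq:cont} and Lemma~\ref{lem:cut} we obtain, uniformly in $\lambda\ge1$,
\begin{equation}\label{eq:ubound}
\|u_{z,\theta}-1\|_+\le C(1+|z||\theta|)\sqrt\eta.
\end{equation}

Fix a smooth $\phi:\R^d\to[0,1]$ supported in the unit ball, with $\phi(0)=1$. Write $\phi(x)=\int e^{i\theta\cdot x}\hat\phi(\theta)\dd\theta$, so that $\int\hat\phi=1$, and define
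\[
F(z):=\int\hat\phi(\theta)\,\E\bigl[\ind_{\{\tau\le T\}}u_{z,\theta}(Y_\tau)\bigr]\dd\theta,\qquad z\in\Sigma.
\]
By Lemma~\ref{lem:KV}, the linear functional $v\mapsto\E[\ind_{\{\tau\le T\}}v(Y_\tau)]$ is bounded by $C(1+T)\|v\|_+$. Together with \eqref{eq:ubound} and the rapid decay of $\hat\phi$, this shows that $F$ is holomorphic and
\begin{equation}\label{eq:F}
|F(z)-\Pro(\tau\le T)|\le C(1+T)(1+|z|)\sqrt\eta.
\end{equation}
As $\eta\le2d$, we have $|F(z)|\le C'(1+|z|)$ with $C'=C'(K,d,T)$.

For real $z>0$, the Feynman--Kac formula reads $u_{z,\theta}(x)=\E_x[e^{iz\theta\cdot A_{\zeta/\lambda}}\chi(Y_{\zeta/\lambda})]$. The strong Markov property of $(Y,\Pi)$ then yields
\[
F(z)=\E\bigl[\ind_{\{\tau\le T\}}\,\phi\bigl(z(A_{\tau^+}-A_\tau)\bigr)\chi(Y_{\tau^+})\bigr].
\]
In particular, $|F(z)|\le\Pro(\tau\le T,\ |A_{\tau^+}-A_\tau|\le\eps)$ for $z\in[1/\eps,\infty)$.

Let $\omega(y)$ be the supremum of $|G(1)|$ over all holomorphic $G$ on $\Sigma$ with $|G(z)|\le C'(1+|z|)$ on $\Sigma$ and $|G|\le y$ on $[1/\eps,\infty)$. By Montel's theorem and the identity theorem, $\omega(0+)=0$. Evaluating \eqref{eq:F} at $z=1$ proves the lemma.
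\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
Fix $\eps,T>0$ and write $A=A^n$ and $\psi=\psi_A$. Call a family of events \emph{negligible} if its probabilities satisfy $\lim_{\lambda\to\infty}\limsup_n=0$. By Lemma~\ref{lem:sticky} and \eqref{eq:eta}, applied to $A^n$, the following holds for stopping times $\tau$ depending on $n$ and $\lambda$, and any fixed $T'$:
\begin{equation}\label{eq:negl}
\text{if }\{\tau\le T',\ |A_{\tau^+}-A_\tau|\le\eps\}\text{ is negligible, then so is }\{\tau\le T'\}.
\end{equation}
The same is true in reversed time. The function $\psi$ is continuous, vanishes on the diagonal, and satisfies
\begin{equation}\label{eq:extend}
\psi(s',u')\ge\psi(s,u)-|A_s-A_{s'}|-|A_{u'}-A_u|,\qquad s'\le s\le u\le u'.
\end{equation}
Let $G$ be the event that $\Pi$ meets each of $(-2,-1)$, $(-1,0)$, $(T,T+1)$ and $(T+1,T+2)$. Its complement is negligible.

\emph{Step 1: whole cells.} Let $D$ be the event that $\psi(l,r)\ge\eps$ for some cell $[l,r]\subseteq[-2,T+2]$. Shift time by $2$ and condition on $\Pi$. By \eqref{eq:fixed} and Fatou's lemma, $\limsup_n\Pro(D)\le\Pro(w^\Psi_{T+4}(X,\delta_\lambda)\ge\eps)$, where $\delta_\lambda$ is the largest length of a cell inside $[0,T+4]$. Hence $D$ is negligible.

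\emph{Step 2: final parts of cells.} Let $r(s):=\min(\Pi\cap[s,\infty))$ and
\[
\sigma:=\sup\{s\le T+1:\psi(s,r(s))\ge2\eps\}.
\]
When time is run backwards from $T+1$, the process $\psi(s,r(s))$ is right-continuous and adapted to the reversed pair $(Y,\Pi)$. So $T+1-\sigma$ is a stopping time for that pair. On $\{\sigma\ge-1\}$ we have $\psi(\sigma,r(\sigma))\ge2\eps$, and thus $\sigma$ is interior to a cell $[l,r]$. If also $|A_\sigma-A_l|\le\eps$ and $G$ occurs, then $D$ occurs by \eqref{eq:extend}. By the reversed form of \eqref{eq:negl}, the event $\{\sigma\ge-1\}$ is negligible.

\emph{Step 3: arbitrary parts of cells.} Let $l(u):=\max(\Pi\cap(-\infty,u])$. The process $Z_u:=\max_{l(u)\le s\le u}\psi(s,u)$ is adapted and right-continuous. Put $\tau:=\inf\{u\ge0:Z_u\ge4\eps\}$. If $\tau\le T$ and $|A_{\tau^+}-A_\tau|\le\eps$, then \eqref{eq:extend} gives $\psi(s,\tau^+)\ge3\eps$ for some $s\in[l(\tau),\tau]$. By continuity, $\psi(s',r(s'))\ge2\eps$ for some interior point $s'$ of the same cell. On $G$ this forces $\sigma\ge-1$. By Step 2 and \eqref{eq:negl}, $\{\tau\le T\}$ is negligible.

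Finally, if $w^\Psi_T(A,1/\lambda)>4\eps$, there is an interval $[s,u]\subseteq[0,T]$ of length at most $1/\lambda$ with $\psi(s,u)>4\eps$. Given $Y$, it contains no point of $\Pi$ with probability at least $e^{-1}$, and then $\tau\le T$. Hence $\Pro(w^\Psi_T(A,1/\lambda)>4\eps)\le e\,\Pro(\tau\le T)$, which proves the claim.
\end{proof}

\subsection{Construction of the decomposition in Theorem \ref{thm:char}}\label{sec:jordan}

Let $d=1$ and assume (a), so that $A^n\Rightarrow X$ in $M_1$. Start from an arbitrary subsequence. By \eqref{eq:transfer}, it suffices to find a further subsequence and integral functionals $U^n$ of $Y^n$, with integrands bounded by $c_n+n$, such that $(A^n,U^n)\fd(X,U)$ and $\Delta U=(\Delta X)^+$. Indeed, $V=U-X$ then satisfies $\Delta V=(\Delta X)^-$.

We first extract the large positive jumps, and then compensate the small ones. A \emph{step process} is a piecewise constant c\`adl\`ag process with finitely many jumps on bounded intervals.

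\begin{lem}[Extraction]\label{lem:extract}
For $a\in\{1/2,1/3,\dots\}$ there are Borel functions $\xi_n^a:E^n\to[0,1]$ with the following property. Along a subsequence, $A^n$ and the functionals $U^{n,a}:=\int_0^\cdot\xi^a_n(Y^n_s)\dd A^n_s$ converge jointly in finite-dimensional distributions to $X$ and step processes $U^a$. These satisfy $0\le\Delta U^a\le(\Delta X)^+$ and, for each $T$,
\[
\sup_{t\le T}|\Delta U^a_t-(\Delta X_t)^+|\to0\qquad\text{in probability as }a\downarrow0.
\]
\end{lem}

\begin{proof}
Add the point $0$ to $\Pi$. For a process $H$, let $\bar H_t$ be its value at the last point of $\Pi$ in $[0,t]$. For fixed $\lambda$ we have $\bar A^n\Rightarrow\bar X$ in $J_1$, and $\bar X\Rightarrow X$ in $J_1$ as $\lambda\to\infty$. We may thus choose rates $\lambda=\lambda_n\to\infty$ such that $\bar A^n\Rightarrow X$ in $J_1$. Dropping the indices $n$ and $a$, define
\begin{gather*}
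B:=\{x:\Pro_x(A_{\zeta/\lambda}>a)>a\},\qquad h(x):=\Pro_x(Y_t\in B\text{ for some }0\le t<\zeta/\lambda),\\
\xi:=(2h-1)^+.
\end{gather*}
Then $\xi=1$ on $B$. For every stopping time $\sigma$, on $\{\sigma<\infty,\ \xi(Y_\sigma)>0\}$,
\begin{equation}\label{eq:rise}
\Pro\bigl(A_{\sigma^+}-A_s>a\text{ for some }s\in[\sigma,\sigma^+]\ \big|\ \F_\sigma\bigr)\ge a/2.
\end{equation}

\emph{Step 1: few cells contribute.} Let $\sigma_1<\sigma_2<\cdots$ be the first times at which $\xi(Y)>0$ in the successive half-open cells $[l,r)\subset[0,\infty)$ where this happens. The process $U$ is constant between the intervals $[\sigma_i,\sigma_i^+]$. By \eqref{eq:rise}, for all $j,k\ge1$,
\[
\Pro(\sigma_{k+1}\le T)\le\Pro\bigl(\operatorname{Bin}(k,a/2)<j\bigr)+\Pro\bigl(\|A\|_{3,T}^3\ge ja^3\bigr).
\]
By Theorem~\ref{thm:compact}, the number of $\sigma_i$ in any bounded interval is tight in $n$.

\emph{Step 2: $U$ is almost increasing.} We claim that, for fixed $a$ and $n\to\infty$,
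\begin{equation}\label{eq:cell}
-o_{\Pro}(1)\le U_t-U_s\le(A_r-A_l)^++o_{\Pro}(1),
\end{equation}
uniformly over cells $[l,r]\subseteq[0,T]$ and $l\le s\le t\le r$. By Step 1 it suffices to treat the cell of one $\sigma=\sigma_i$, on $\{\sigma\le T\}$. Fix $\eps>0$, let $A^*_t:=\max_{[\sigma,t]}A$, and put
\[
\rho:=\inf\{t\ge\sigma:A^*_t-A_t=\eps\}\wedge\sigma^+.
\]
By \eqref{eq:rise}, the probability that $\xi(Y)>0$ somewhere in $[\rho,\sigma^+)$ is at most $2/a$ times the probability that this cell contains a fall of size $\eps$ followed by a rise of size $a$. The latter tends to $0$ by \eqref{eq:mod}, because $\lambda_n\to\infty$. So $U$ is constant on $[\rho,\sigma^+]$ with probability tending to one.

For $t\in[\sigma,\rho]$ write
\[
U_t-U_\sigma=\int_\sigma^t\xi(Y)\dd A^*-\int_\sigma^t\xi(Y)\dd(A^*-A).
\]
The first integral is nondecreasing and bounded by the largest rise of $A$ in the cell. This rise is at most $(A_r-A_l)^++2w_T(A,r-l)$. For the second integral, note that $N_t:=h(Y_t)\ind_{\{t<\sigma^+\}}$, $t\ge\sigma$, is the conditional probability of visiting $B$ during $[t,\sigma^+)$, and hence a supermartingale. Thus
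\[
\xi(Y_t)\ind_{\{t<\sigma^+\}}=2N_t-(2N_t\wedge1)
\]
is a difference of two supermartingales with values in $[0,2]$. Both parts of their Doob--Meyer decompositions are bounded in $L^2$ by absolute constants. As $0\le A^*-A\le\eps$ on $[\sigma,\rho]$, integration by parts shows that the supremum of the modulus of the second integral has expectation at most $C\eps$. Since $\eps$ is arbitrary, \eqref{eq:cell} follows.

\emph{Step 3: large rises are captured.} Fix $\eps>0$. The number of cells in $[0,T]$ in which $A-A_l$ reaches $\eps$ before time $r$ is at most $\eps^{-3}\|A\|_{3,T}^3$. This bound is tight and does not depend on $a$. In such a cell let $\tau$ be the first time this level is reached, and put $\rho':=\inf\{t\ge\tau:Y_t\notin B\}\wedge r$. Then $U_{\rho'}-U_\tau=A_{\rho'}-A_\tau$. By the definition of $B$, the event $A_r-A_{\rho'}>a$ has conditional probability at most $a$. Outside this event, \eqref{eq:cell} gives $U_r-U_l\ge A_r-A_l-\eps-a-o_{\Pro}(1)$. In all other cells $A_r-A_l\le\eps$. Therefore, for every $k$,
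\begin{equation}\label{eq:capture}
\limsup_n\Pro\Bigl(\sup_{t\le T}|\Delta\bar U_t-(\Delta\bar A_t)^+|>2\eps+a\Bigr)\le ka+\sup_n\Pro\bigl(\|A^n\|_{3,T}^3>k\eps^3\bigr).
\end{equation}

\emph{Step 4: passage to the limit.} By Steps 1 and 2, $\bar U^{n,a}$ is locally uniformly within $o_{\Pro}(1)$ of a step process with a tight number of jumps, each lying in $[0,(\Delta\bar A^n)^+]$. If such a process has at most $k$ jumps, its oscillation on any interval is at most $k$ times that of $\bar A^n$. Hence $\bar A^n$ and any finite number of the $\bar U^{n,a}$ are jointly $J_1$-tight. A diagonal subsequence gives limits $U^a$, which have the stated properties by \eqref{eq:cell} and \eqref{eq:capture}. They have no fixed discontinuities, since $X$ has none.

It remains to remove the bars at a fixed time $t>0$. By \eqref{eq:equi}, $A^n_t-\bar A^n_t\to0$ in probability. By \eqref{eq:rise} and \eqref{eq:equi}, the probability that $\xi(Y)>0$ somewhere in $[t-\delta,t]$ tends to $0$ as $n\to\infty$ and then $\delta\downarrow0$. So $U^{n,a}_t-\bar U^{n,a}_t\to0$ in probability as well.
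\end{proof}

\begin{lem}[Compensation]\label{lem:comp}
For every $\eps>0$ there is $\kappa\in(0,1)$ with the following property. Let $W^n$ be integral functionals of $Y^n$ with $W^n\fd W$, where $W$ is a step process and $\Pro(\sum_{t\le1/\kappa}(\Delta W_t)^2\ge\kappa)<\kappa$. Then there are Borel functions $b_n$, bounded uniformly in $n$, such that
\[
\E\Bigl[1\wedge\Bigl|W^n_\zeta-\int_0^\zeta b_n(Y^n_s)\dd s\Bigr|\Bigr]\le\eps\qquad\text{for all large }n.
\]
\end{lem}

\begin{proof}
Let $J_1<J_2<\cdots$ be the positive points of $\Pi$, and put $D_i:=W^n_{J_{i+1}}-W^n_{J_i}$. Since $W$ is a step process without fixed discontinuities, we can fix $\lambda$ so large that, for all large $n$,
\[
\Pro\Bigl(\sum_{J_i\le1/\kappa}D_i^2\ge\kappa\Bigr)\le2\kappa,\qquad\Pro\Bigl(\Bigl|W^n_\zeta-\sum_{J_i\le\zeta}D_i\Bigr|>\kappa\Bigr)\le\kappa.
\]
Let $D_i':=D_i\ind_{\{D_i^2\le\kappa\}}$. By the Markov property, $\E[D'_i\mid\F_{J_i}]=\beta_n(Y^n_{J_i})$ for a Borel function $\beta_n$ with $|\beta_n|\le\sqrt\kappa$. Put $b_n:=\lambda\beta_n$. Then
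\[
\sum_{J_i\le t}D_i'-\int_0^tb_n(Y^n_s)\dd s=\sum_{J_i\le t}\bigl(D_i'-\beta_n(Y^n_{J_i})\bigr)+\Bigl(\sum_{J_i\le t}\beta_n(Y^n_{J_i})-\lambda\int_0^t\beta_n(Y^n_s)\dd s\Bigr).
\]
The first term on the right is a martingale in $i$, and the second is a martingale in $t$. Up to time $1/\kappa$, the predictable quadratic variation of the first and the quadratic variation of the second are at most $G:=\sum_{J_i\le1/\kappa}\E[(D_i')^2\mid\F_{J_i}]$, and their jumps are at most $\kappa$.

Lenglart's inequality \cite[Lem.~I.3.30]{JS} states that $\Pro(\sup Z\ge x)\le(y+c)/x+\Pro(H_\infty\ge y)$ if $Z\ge0$, $H$ is adapted and increasing from $0$ with jumps at most $c$, and $\E Z_\tau\le\E H_\tau$ for all bounded stopping times. Applied with the partial sums of $(D_i')^2$ as $H$, it gives $\Pro(G\ge\sqrt\kappa)\le4\sqrt\kappa$. Applied to the squares of the two martingales, it shows that each exceeds $\kappa^{1/8}$ in modulus before time $1/\kappa$ with probability at most $6\kappa^{1/4}$. Finally, $D_i'=D_i$ for all $J_i\le\zeta$ outside an event of probability at most $2\kappa+e^{-1/\kappa}$. The expectation in the lemma is therefore at most $C\kappa^{1/8}$.
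\end{proof}

We now construct $U^n$. By \eqref{eq:max} with $R=1$, there are $\eps_k>0$ such that every integral functional $W$ of any $Y^n$ with $\E[1\wedge|W_\zeta|]\le\eps_k$ satisfies
\begin{equation}\label{eq:small}
\Pro\Bigl(\sup_{t\le k}|W_t|>2^{-k}\Bigr)\le2^{-k}.
\end{equation}
The jumps of $X$ are square-summable by Theorem~\ref{thm:compact}. So Lemma~\ref{lem:extract} and dominated convergence give $\sum_{t\le T}(\Delta U^a_t-(\Delta X_t)^+)^2\to0$ in probability as $a\downarrow0$. We can thus choose $a_k\downarrow0$ such that Lemma~\ref{lem:comp}, with $\eps=\eps_k$, applies to $U^{n,a_{k+1}}-U^{n,a_k}$. It provides functions $b_{n,k}$ for which
\[
W^{n,k}:=U^{n,a_{k+1}}-U^{n,a_k}-\int_0^\cdot b_{n,k}(Y^n_s)\dd s
\]
satisfies \eqref{eq:small} for all large $n$. Along a further subsequence, all these processes converge jointly in finite-dimensional distributions. The limits of the integrals of $b_{n,k}$ are Lipschitz, and the limits $W^k$ of $W^{n,k}$ satisfy \eqref{eq:small}. Hence the series $U:=U^{a_1}+\sum_kW^k$ converges locally uniformly almost surely, and $\Delta U=\lim_k\Delta U^{a_k}=(\Delta X)^+$.

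Let $k_n\to\infty$ so slowly that $W^{n,k}$ satisfies \eqref{eq:small} for all $k\le k_n$ and $\sum_{k\le k_n}\|b_{n,k}\|_\infty\le n$. Put $U^n:=U^{n,a_1}+\sum_{k\le k_n}W^{n,k}$. The tails of these sums are uniformly small by \eqref{eq:small}, so $(A^n,U^n)\fd(X,U)$. By telescoping, the integrand of $U^n$ is bounded by $c_n+n$. This completes the proof of Theorem~\ref{thm:char}.\qed

\subsection{Proof of Corollary \ref{cor:marg}}

By Theorem~\ref{thm:main} it suffices to prove $A^n\fd X$. The processes $Y^n$ are reversible, by Lemma~\ref{lem:red} with $K=0$. We again write $L$ and $f$ for their generators and bounded integrands. Since $X$ has no negative jumps, $\E e^{zX_t}=e^{t\Lambda(z)}$ is finite for $\Re z\le0$. Choose $\theta_0>0$ with $\Lambda(-\theta_0)<1$, so that $\E e^{-\theta_0X_\zeta}<\infty$.

The operator $\mathcal T_nv:=(1-L)^{-1}(fv)$ is bounded and self-adjoint for the inner product $\langle(1-L)u,v\rangle$, and it preserves real functions. Let $\rho_n$ be its spectral measure at the unit vector $1$. For imaginary $z$,
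\[
u^n_z:=\E_\cdot e^{zA^n_\zeta}=(1-L-zf)^{-1}1=(1-z\mathcal T_n)^{-1}1,\qquad\pi^n(u_z^n)=\int\frac{\rho_n(\mathrm ds)}{1-zs}.
\]
So $A^n_\zeta$ is distributed as the product of $\zeta$ and an independent variable of law $\rho_n$. As $A^n_\zeta\Rightarrow X_\zeta$, the measures $\rho_n$ are tight. Since $\E e^{-\theta_0X_\zeta}<\infty$, no limit point charges $(-\infty,-1/\theta_0]$, and thus $\rho_n((-\infty,-1/\theta_0])\to0$. Put
\[
\tilde u^n_z:=\bigl[s\mapsto(1-zs)^{-1}\ind_{\{s>-1/\theta_0\}}\bigr](\mathcal T_n)\,1,\qquad v^n_z:=\tilde u^n_z-\pi^n(\tilde u^n_z).
\]
These $L^2(\pi^n)$-valued functions are holomorphic on the connected open set $\Omega:=(\mathbb C\setminus\R)\cup(-\theta_0,0)$, and locally bounded uniformly in $n$. For imaginary $z\ne0$ we have $\|u^n_z-\tilde u^n_z\|\to0$.

As in \cite{PU}, we use that the past and the future are conditionally independent and identically distributed given the present. With an independent copy $\zeta'$ of $\zeta$, this gives, for imaginary $z$,
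\[
\pi^n\bigl((u^n_z)^2\bigr)=\E e^{zA^n_{\zeta+\zeta'}}\to(1-\Lambda(z))^{-2},\qquad\pi^n(u^n_z)\to(1-\Lambda(z))^{-1}.
\]
Hence $\pi^n((v^n_z)^2)\to0$ for imaginary $z\ne0$, and by Vitali's theorem on all of $\Omega$. For $z\in(-\theta_0,0)$ the function $v^n_z$ is real, so $\|v^n_z\|\to0$. Applying Vitali's theorem to $\langle v^n_z,e_n\rangle$, for arbitrary unit vectors $e_n$, extends this to $\Omega$.

Fix an imaginary $z\ne0$. We have shown that $\|u^n_z-(1-\Lambda(z))^{-1}\|\to0$. Since $(L+zf)u^n_z=u^n_z-1$, it follows that $\|(L+zf-\Lambda(z))u^n_z\|\to0$. The operators $e^{t(L+zf)}$ are contractions, so Duhamel's formula gives
\[
\bigl\|\E_\cdot e^{zA^n_t}-e^{t\Lambda(z)}\bigr\|=\bigl\|e^{t(L+zf)}1-e^{t\Lambda(z)}\bigr\|\to0.
\]
By the Markov property and stationarity, the joint characteristic functions of successive increments of $A^n$ converge to those of $X$. This proves the first assertion. The second follows because $a(nt)/a(n)\to t^{1/\alpha}$ and $t^{1/\alpha}X_1$ has the law of $X_t$.\qed

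\section{Application to stable limit theorems}\label{sec:appl}

\subsection{From finite-dimensional to functional limits}

Consider a single stationary Markov process $\Phi$ with generator $L$ and marginal $\pi$, and
\begin{equation}\label{eq:scaled}
X^n_t=a_n^{-1}\int_0^{nt}\bigl(f(\Phi_s)-b_n\bigr)\dd s,\qquad a_n\to\infty,\quad b_n/a_n\to0.
\end{equation}
The processes $\Phi^n_t=\Phi_{nt}$ satisfy \eqref{eq:sector} as soon as $L$ satisfies the strong sector condition $|\Im\langle Lv,v\rangle|\le K\Re\langle-Lv,v\rangle$. Besides all reversible processes, this covers, for example, finite-range asymmetric exclusion with mean-zero jumps \cite{Va,KLO}.

For a two-sided L\'evy limit, condition (d) of Theorem~\ref{thm:char} can be checked by applying a known scalar limit theorem three times. No joint convergence is needed.

\begin{cor}\label{cor:levy}
In the setting of Section~\ref{sec:main}, let $X^n=U^n-V^n$ be real integral functionals which converge separately, in finite-dimensional distributions, to L\'evy processes $X$, $U$ and $V$. Suppose that the L\'evy measures of $U$ and $-V$ are the restrictions of that of $X$ to $(0,\infty)$ and $(-\infty,0)$. Then $X^n\Rightarrow X$ in $M_1$.
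\end{cor}

\begin{proof}
By Theorem~\ref{thm:compact}, along subsequences $(U^n,V^n)$ has a joint limit $(U,V)$, and $X=U-V$. For $y>0$, the set $\{t\le T:\Delta X_t>y\}$ is contained in $\{t\le T:\Delta U_t>y\}$, and the two sets have the same finite expected cardinality. They therefore coincide almost surely for all rational $y$ and $T$. Hence $\Delta V_t=0$ whenever $\Delta U_t>0$, and Theorem~\ref{thm:char} applies.
\end{proof}

\begin{remark}[Other initial laws]\label{rem:init}
Let $\Phi$ be ergodic, and let $\mu$ be an initial law under which $\Phi_1$ has a density with respect to $\pi$ and $\int_0^1|f(\Phi_s)|\dd s<\infty$ almost surely. We use Eagleson's argument \cite{Ea}. The Ces\`aro means of the laws of $\Phi_s$ under $\Pro_\mu$ converge to $\pi$ in total variation, by the mean ergodic theorem. Shifting $\Phi$ by a bounded time changes $X^n_t$ in \eqref{eq:scaled} by $o_{\Pro}(1)$. Thus finite-dimensional convergence under $\Pro_\mu$ is equivalent to that under $\Pro_\pi$, with the same limit. The tightness conditions pass from $\Pro_\pi$ to $\Pro_\mu$, since the law of $\Phi_{1+\cdot}$ is absolutely continuous with respect to $\Pro_\pi$ and the first unit of time contributes $o_{\Pro}(1)$. So $M_1$ convergence under $\Pro_\pi$ implies $M_1$ convergence under $\Pro_\mu$.
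\end{remark}

Jara, Komorowski and Olla \cite{JKO} study jump processes with generator $Lv=(Pv-v)/m$. Here the skeleton $P$ has invariant law $\mu$, and the mean holding time $m$ is $\mu$-integrable and bounded away from $0$. Their Condition~2.2 says that $P$ has norm $a<1$ on the centred functions of $L^2(\mu)$. With $\pi=m\mu/\mu(m)$ and $v_0=v-\mu(v)$,
\[
\langle Lv,v\rangle_\pi=\mu(m)^{-1}\langle(P-1)v_0,v_0\rangle_\mu.
\]
The strong sector condition therefore holds with $K=a/(1-a)$, whatever the holding times and without reversibility, and the process is ergodic. Under their Condition~2.2, the finite-dimensional limit theorem \cite[Thm.~2.8]{JKO} thus holds in $M_1$ whenever the limit is totally skewed. In all cases the rescaled paths have tight $p$-variation for $p>2$.

\subsection{One-dimensional diffusions}

Let $\mathrm d\Phi_t=b(\Phi_t)\dd t+\sigma(\Phi_t)\dd B_t$ and $\Phi_0=0$, with $b$ and $\sigma>0$ continuous. Assume that $\Phi$ is positive recurrent, with invariant law $\pi$ and scale function $\mathfrak s$ normalised by $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. Let $\alpha\in(0,2)\setminus\{1\}$ and let $\ell>0$ be continuous and slowly varying. Let $f$ be Borel and locally bounded, with $\pi(f)=0$ if $f\in L^1(\pi)$. Suppose that
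\begin{equation}\label{eq:Be}
(\sigma\mathfrak s')^{-2}\,|\mathfrak s|^{2-1/\alpha}\,\ell(|\mathfrak s|)\,f
\end{equation}
has finite limits $k_1$ at $+\infty$ and $k_2$ at $-\infty$, not both zero. B\'ethencourt \cite[Thm.~5 and Rem.~6]{Be1} proved that
\[
X^n_t:=n^{-1/\alpha}\ell(n)\int_0^{nt}f(\Phi_s)\dd s
\]
converges in finite-dimensional distributions to a strictly stable L\'evy process $X$. Its L\'evy density on $\{\pm x>0\}$ is $c\,((k_1^\pm)^\alpha+(k_2^\pm)^\alpha)|x|^{-1-\alpha}$, where $c>0$ does not depend on $f$.

\begin{theorem}
Under these assumptions, $X^n\Rightarrow X$ in $M_1$.
\end{theorem}

\begin{proof}
The stationary diffusion is reversible and ergodic, and its transition probabilities have densities with respect to $\pi$. By Remark~\ref{rem:init} we may start it from $\pi$. If $k_1k_2\ge0$, Theorem~\ref{thm:main} applies. Otherwise we may assume $k_1>0>k_2$, after replacing $f$ by $-f$ if necessary. Put
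\[
f^\uparrow:=f\ind_{(0,\infty)}-c_0\ind_{[0,1]},\qquad f^\downarrow:=f^\uparrow-f.
\]
The density of $\pi$ is proportional to $(\sigma^2\mathfrak s')^{-1}$, so $f$, $f^\uparrow$ and $f^\downarrow$ are integrable exactly when $\alpha>1$. In that case choose $c_0$ so that $f^\uparrow$, and hence $f^\downarrow$, is centred; otherwise take $c_0=0$. Both functions satisfy the assumptions above, with limits $(k_1,0)$ and $(0,-k_2)$ in \eqref{eq:Be}. Corollary~\ref{cor:levy} concludes the proof.
\end{proof}

\subsection{Sharpness of the assumptions}\label{sec:sharp}

We finish with three counterexamples. Below, $\nu$ is the Pareto law with $\nu((y,\infty))=y^{-\alpha}$ for $y\ge1$.

\medskip
\noindent\textbf{Jumps of both signs.} Let $\alpha\in(0,2)\setminus\{1\}$ and let $\Phi=(\varrho,\varsigma)$ take values in $[1,\infty)\times\{\pm1\}$. At rate one the pair is resampled from the product of $\nu$ and the uniform law, and at rate one the sign $\varsigma$ flips. This process is reversible. For $|c|<1$ let $f=\varrho(\varsigma+c)$, centred if $\alpha>1$. Up to centring, the integrals between resampling times are independent copies of $\varrho Z_c$, where $Z_c=\int_0^\zeta(\varsigma_t+c)\dd t$ is computed from the sign flips alone. They are in the normal domain of attraction of a stable law with tail balance $\E(Z_c^+)^\alpha/\E|Z_c|^\alpha$. By continuity, this ratio takes every value in $(0,1)$ as $c$ varies. So, up to scale, every strictly $\alpha$-stable process with jumps of both signs is the finite-dimensional limit of $n^{-1/\alpha}\int_0^{nt}f(\Phi_s)\dd s$ for some $c$.

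However, with probability bounded away from zero, some cycle before time $n$ has $\varrho>n^{1/\alpha}$ and contains a unit of time with $\varsigma=1$ followed immediately by a unit of time with $\varsigma=-1$. Hence \eqref{eq:mod} fails. Among these stable limits, $M_1$ convergence is therefore automatic exactly for the totally skewed ones.

\medskip
\noindent\textbf{No sector condition.} Let $\Phi^n=\Phi$ be the stationary unit-speed rotation of $\R/\mathbb Z$. Let $f_n=g_n'$, where $g_n$ is a smooth bump of height $1$ and width $1/n$. Then $X^n_t=g_n(\Phi_t)-g_n(\Phi_0)$, so $X^n\fd0$, while $\sup_{t\le1}X^n_t\to1$ in probability.

\medskip
\noindent\textbf{Discrete time.} Let $\alpha<1$, and consider the following chain. From a state $o$ it moves to $(\varrho,1)$, with $\varrho$ drawn from $\nu$. From $(\varrho,1)$ it moves to $o$ or $(\varrho,2)$ with equal probabilities, and from $(\varrho,2)$ it returns to $(\varrho,1)$. This chain is reversible. Put $f(o)=0$, $f(\varrho,1)=2\varrho$ and $f(\varrho,2)=-\varrho$. An excursion from $o$ with $k$ visits to $(\varrho,2)$ has sum $(2+k)\varrho>0$. So the partial sums, normalised by $n^{1/\alpha}$, converge in finite-dimensional distributions to a stable subordinator. Yet they contain the consecutive steps $2\varrho$ and $-\varrho$, and \eqref{eq:mod} fails. Thus Theorem~\ref{thm:main} does not extend to partial sums of arbitrary reversible chains.

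\end{document}
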